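\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Un}{I_{\V}}
\newcommand{\Oper}{\mathsf{Oper}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
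\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{The Model Structure for Enriched Coloured Operads via Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\begin{abstract}
We give a short proof of Caviglia's theorem on the canonical model structure
for coloured operads enriched in a monoidal model category. Its two technical
ingredients, the cofibrancy of the endomorphism monoids of an interval and the
behaviour of push-outs along full inclusions, are both obtained by lifting
against one comma construction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a monoidal model category $\V$ which is cofibrantly generated. Berger and
Moerdijk \cite{BM13} found conditions under which small $\V$-categories form a
model category, and Caviglia \cite[Theorem 4.22]{Cav14} extended their theorem
to symmetric, non-symmetric and reduced coloured operads. The resulting model
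structure is called \emph{canonical}: fibrancy is detected on the objects of
operations, and a morphism is a trivial fibration when it is so on each of
these objects and is onto on colours. The case of simplicial operads is due to
Cisinski and Moerdijk \cite{CM13} and to Robertson \cite{Rob11}.

The purpose of this paper is to give a simpler proof of Caviglia's theorem. It
appears below as Theorem \ref{thm.main}.

The difficulty is to show that attaching an interval $\bH$ to an operad does
not change the homotopy type of the operations already present. In
\cite{Cav14} this is deduced from two facts. The first is that the monoid
$\bH(0,0)$ is cofibrant. This belongs to the Interval Cofibrancy Theorem
\cite[Theorem 1.15]{BM13}, which goes back to Dwyer and Kan \cite{DK80} for
simplicial sets and whose proof is a long induction over cell attachments. The
second is that a push-out of the full inclusion $\bH(0,0)\to\bH$ is fully
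faithful. It is proved in \cite[Appendix B]{Cav14} by describing push-outs of
operads as colimits over marked trees. Later work keeps to this route: Muro
\cite[Section 7]{Mur15} generalizes the first fact through an analysis of
push-outs, and Bonventre and Pereira \cite[Theorem 3.21]{BP20} quote it.

We prove both facts without computing a push-out of categories or operads. To a
morphism $u\colon X\to Q$ we associate an operad $\Gl(u)$ over $Q$, whose
colours are $X$-modules with a map to a module of the form $Q(u-;d)$. It
contains $X$ as a full suboperad. Each of the two facts then follows by finding
a section of the projection $\Gl(u)\to Q$. For the first the section comes from
a projective resolution, and for the second from a Kan extension.

We also construct the two factorizations directly: we add colours once and then
factor among operads with fixed colours. As a result the existence proof is the
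same in all three parts of Caviglia's theorem. It needs neither compact
generation nor the closure of weak equivalences under transfinite composition.
Smallness of the domains of the generators is checked at the end, in the cases
covered by the proof in \cite{Cav14}.

Much of the framework is borrowed. The definitions, the generating sets, the
splitting of the push-out in Proposition \ref{prop.attach} and the proof of the
2-out-of-3 property follow \cite[Section 2]{BM13} and \cite[Section 4]{Cav14};
we reprove what we use. The operad $\Gl(u)$ is an instance of the classical
Artin gluing. For categories, Corollary \ref{cor.push} is due to Fritsch and
Latch \cite{FL81} and, in the enriched case, to Stanculescu \cite{Sta14}; for
$\infty$-categories it has been proved by means of presheaves and Kan
extensions \cite{MW21,HRS25}. To our knowledge the lifting proof of Proposition
\ref{prop.monoid}, the use of gluing for operads, and the one-step
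factorization in Proposition \ref{prop.fact} are new.

\section{Preliminaries}

Throughout, $(\V,\otimes,\Un)$ is a closed symmetric monoidal model category
with cofibrant unit and internal hom $[-,-]$. It is cofibrantly generated, by
sets $I$ of cofibrations and $J$ of trivial cofibrations. Smallness and
relative cell complexes are as in \cite[Section 2.1]{Hov99}.

\subsection{Coloured operads}\label{sec.operads}

An operad $P$ has a set $\Col(P)$ of colours, an object $P(s)$ of $\V$ for each
\emph{signature} $s=(c_1,\dots,c_n;c)$ of colours, and units and compositions
satisfying the usual axioms \cite{BM07}. We treat four kinds at once: symmetric
operads, non-symmetric operads, reduced operads (symmetric, with $n\geq 1$
only), and $\V$-categories ($n=1$ only). We fix one kind and write $\Oper$ for
the corresponding category. A morphism $f\colon P\to Q$ has a property
\emph{locally} if all its components $f_s\colon P(s)\to Q(fs)$ have it. It is
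\emph{fully faithful} if it is a local isomorphism.

The \emph{fiber} $\Oper_C$ consists of the operads with set of colours $C$ and
the morphisms which are the identity on $C$. A map $\varphi\colon C\to\Col(Q)$
gives an object $\varphi^*Q$ of $\Oper_C$ with $(\varphi^*Q)(s)=Q(\varphi s)$.
A morphism $f\colon P\to Q$ amounts to a map of colours together with a
morphism $P\to f^*Q$ in a fiber.

We use the following standard facts. The category $\Oper$ is bicomplete, and
$\Col$ preserves colimits. The colimit of a connected diagram in a fiber is
also its colimit in $\Oper$. Since $\otimes$ preserves colimits in each
variable, the colimit of a chain $(P_\alpha)$ is computed on colours and
components: for a signature $s$ of $P_\beta$, its component at $s$ is
$\varinjlim_{\alpha\geq\beta}P_\alpha(s)$.

We regard $\V$-categories as operads whose non-unary components are initial.
This embedding is full and left adjoint to taking the unary part. We write
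$\Cat_C$ for the fibers in the case of $\V$-categories, and $A(a,b)$ for
$A(a;b)$. Monoids are $\V$-categories with one object, and $\one$ is the
initial monoid.

For $A\in\V$, let $C_n(A)$ be the operad on $\{0,\dots,n\}$ freely generated by
$A$ in the signature $(1,\dots,n;0)$. A morphism $C_n(A)\to P$ is thus a
signature $s$ with $n$ inputs and a map $A\to P(s)$. For a map $i$ of $\V$, we
say that a push-out of $C_n(i)$ \emph{attaches an $i$-cell}. It leaves the
colours unchanged.

\subsection{Homotopy theory of the fibers}\label{sec.fibers}

\begin{defi}
We say that $\V$ \emph{admits transfer} if every fiber $\Oper_C$ is a
cofibrantly generated model category whose weak equivalences and fibrations are
the local ones, the generators being the free morphisms on the maps of $I$
(resp.\ $J$) placed in one signature.
\end{defi}

The hypotheses of \cite{Cav14} involve some further notions. Let $K$ be a class
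of maps of $\V$ which is \emph{saturated}, that is, closed under push-outs,
retracts and transfinite composition. Then $\V$ is \emph{$K$-compactly
generated} if all its objects are small relative to $K$ and weak equivalences
are closed under filtered colimits along maps of $K$. It is \emph{compactly
generated} if this holds for the least saturated class $K^\otimes$ which
contains the cofibrations and is stable under tensoring with objects. It
\emph{admits $K$-transfer} if attaching a cell from $I\cup J$ is locally in $K$
and attaching a cell from $J$ is a local weak equivalence.

We recall two results of Batanin and Berger. They concern only the fibers, and
serve only to match our hypotheses with those of \cite{Cav14}.
\begin{enumerate}[(B1)]
\item If $\V$ is $K$-compactly generated and admits $K$-transfer, then it
admits transfer \cite[Theorem 2.11]{BB17}.
\item If $\V$ is compactly generated and satisfies the monoid axiom of
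\cite{SS00}, then it admits $K^\otimes$-transfer for non-symmetric and for
reduced operads. This is the admissibility theorem for tame polynomial monads
\cite[Parts 2 and 3]{BB17}, applied to trees with coloured edges. (Our reduced
operads are called constant-free there.)
\end{enumerate}

From now on we assume that $\V$ admits transfer. It then admits transfer for
$\V$-categories as well. Indeed $\Cat_C\to\Oper_C$ preserves colimits and cell
attachments, so $\Cat_C$ inherits the smallness and acyclicity conditions of
Kan's transfer theorem \cite[Theorem 11.3.2]{Hir03}.

\begin{lemma}\label{lem.lift}
Let $p\colon X\to Y$ be a local fibration of operads.
\begin{enumerate}[(a)]
\item Trivial cofibrations of $\Oper_C$ and of $\Cat_C$ have the left lifting
property with respect to $p$. If $p$ is a local trivial fibration, so do
cofibrations.
\item Let $j\colon A\to Z$ be a trivial cofibration in $\Cat_C$, let
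$r\colon Z\to B$ be a morphism of $\Cat_C$ with a section, and put $e=rj$.
Given $b\colon B\to Y$, if $be$ lifts through $p$, then $b$ has a lift with the
same values on objects. In particular this holds for every weak equivalence $e$
between cofibrant objects of $\Cat_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A lifting problem determines a map $\varphi\colon C\to\Col(X)$. It can be
solved in the fiber over $C$, against $\varphi^*X\to(p\varphi)^*Y$ or its unary
part.

(b) By (a) the lift of $be$ extends along $j$ to a lift of $br$, which we
compose with the section. If $e$ is a weak equivalence between cofibrant
objects, we obtain $j$ and $r$ by factoring $(e,\id)\colon A\sqcup B\to B$ as a
cofibration followed by a trivial fibration.
\end{proof}

\section{Gluing}

\subsection{Modules}

The \emph{monoidal envelope} $E(X)$ of an operad $X$ is the $\V$-category whose
objects are the finite words in $\Col(X)$, with
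\[
E(X)(v,w)=\coprod_{\varphi}\ \bigotimes_{j}X(v|_{\varphi^{-1}(j)};w_j).
\]
Here $\varphi$ runs over the maps from the positions of $v$ to those of $w$,
order-preserving if $X$ is non-symmetric. Concatenation makes $E(X)$ a monoidal
$\V$-category, which is symmetric if $X$ is. An \emph{$X$-module} is an
enriched presheaf on $E(X)$. Day convolution \cite{Day70} makes the $X$-modules
the colours of an operad $\Mod(X)$, with
\[
\Mod(X)(M_1,\dots,M_n;M)=\int_{w_1,\dots,w_n}
\bigl[M_1(w_1)\otimes\dots\otimes M_n(w_n),\,M(w_1\cdots w_n)\bigr].
\]
For reduced operads we apply the symmetric construction, with initial nullary
components, and then discard $n=0$. For $\V$-categories we take $E(X)=X$ and
keep only $n=1$. In all cases the unary part of $\Mod(X)$ is a $\V$-category of
presheaves, hence cocomplete.

Let $u\colon X\to Q$ be a morphism. Each colour $d$ of $Q$ gives an $X$-module
\[
Rd\colon w\longmapsto Q(uw;d),
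\]
and the composition maps of $Q$ make $R$ a morphism of operads $Q\to\Mod(X)$.
When $u=\id_X$ we write $y$ for $R$. The module $yc$ is represented by the
one-letter word $c$, so the Yoneda lemma gives
\begin{equation}\label{eq.yoneda}
\Mod(X)(yc_1,\dots,yc_n;M)\cong M(c_1\cdots c_n).
\end{equation}

\subsection{The comma operad}

The operad $\Gl(u)$ has as colours the triples $g=(M,d,\alpha)$, where $M$ is
an $X$-module, $d$ is a colour of $Q$, and $\alpha\colon M\to Rd$ is a map of
modules. Its operations are defined by the pullback
\begin{equation}\label{eq.glue}
\vcenter{\xymatrix{
\Gl(u)(g_1,\dots,g_n;g)\ar[r]\ar[d]_{\pi} &
\Mod(X)(M_1,\dots,M_n;M)\ar[d]^{\alpha\circ-}\\
Q(d_1,\dots,d_n;d)\ar[r] & \Mod(X)(M_1,\dots,M_n;Rd).}}
\end{equation}
The bottom map is $R$ followed by precomposition with $\alpha_1,\dots,\alpha_n$.
In terms of elements, an operation is a pair $(m,q)$ such that
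$\alpha\circ m=R(q)\circ(\alpha_1,\dots,\alpha_n)$. Because $R$ is a morphism
of operads, this equation holds for units and is preserved by compositions and
permutations. So $\Gl(u)$ is an operad, and $\pi\colon\Gl(u)\to Q$ is a
morphism. A morphism $A\to\Gl(u)$ consists of morphisms $N\colon A\to\Mod(X)$
and $k\colon A\to Q$ together with a natural transformation $N\to Rk$.

The colours of $\Mod(X)$ and $\Gl(u)$ form proper classes. This is harmless,
since a morphism from a small operad lands in a small full suboperad.

The components of $u$ form a natural transformation $y\to Ru$. It defines a
morphism $\iota\colon X\to\Gl(u)$ with $\pi\iota=u$.

\begin{lemma}\label{lem.glue}
The morphism $\iota$ is fully faithful. The morphism $\pi$ has the right
lifting property with respect to every inclusion $A\to B$ of a full subcategory
in a small $\V$-category.
\end{lemma}
\begin{proof}
Consider (\ref{eq.glue}) for the colours $\iota c_1,\dots,\iota c_n,\iota c$.
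By (\ref{eq.yoneda}) the bottom map is the identity of $Q(uc_1,\dots,uc_n;uc)$
and the upper right corner is $X(c_1,\dots,c_n;c)$. This proves the first
claim.

A lifting problem consists of functors $N\colon A\to\Mod(X)$ and
$k\colon B\to Q$ and a natural transformation $\alpha\colon N\to Rk|_A$. Let
$N'\colon B\to\Mod(X)$ be the left Kan extension of $N$. As $A\to B$ is fully
faithful, the unit $N\to N'|_A$ is invertible \cite[Proposition 4.23]{Kel82},
so we may choose $N'$ in such a way that it is the identity. By the universal
property of $N'$, the transformation $\alpha$ extends to
$\alpha'\colon N'\to Rk$. The triple $(N',k,\alpha')$ is a lift.
\end{proof}

\begin{cor}\label{cor.push}
Any push-out $u\colon P\to Q$ in $\Oper$ of a full inclusion of $\V$-categories
is fully faithful.
\end{cor}
\begin{proof}
By Lemma \ref{lem.glue}, $u$ has the left lifting property with respect to
$\pi\colon\Gl(u)\to Q$. So there is $\sigma\colon Q\to\Gl(u)$ with
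$\sigma u=\iota$ and $\pi\sigma=\id$. For a signature $s$ of $P$, the component
$\sigma_{us}$ has a left inverse, and $\sigma_{us}u_s=\iota_s$ is invertible.
Hence $\sigma_{us}$ and $u_s$ are invertible.
\end{proof}

\subsection{Endomorphism monoids}

We now use the construction for $\V$-categories, with $X$ a monoid $Y$. Then
$\Mod(Y)$ is the $\V$-category of right $Y$-modules, whose hom-objects we
denote by $\Hom_Y$. We call a map of modules a trivial fibration if it is one
in $\V$.

\begin{lemma}\label{lem.resol}
For every right $Y$-module $N$ there is a trivial fibration $M\to N$ such that
$\Hom_Y(M,-)$ preserves trivial fibrations.
\end{lemma}
\begin{proof}
A module $M$ defines an object $T(M)$ of $\Cat_{\{0,1\}}$ whose hom-objects at
$(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ are $Y$, $M$, $\emptyset$, $\Un$. A morphism
$T(M)\to Z$ in this fiber is a map of monoids $Y\to Z(0,0)$ with a $Y$-linear
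map $M\to Z(0,1)$. Hence $T$ turns push-outs of $i\otimes Y$ into attachments
of $i$-cells, and it preserves colimits of chains. The maps $i\otimes Y$ with
$i\in I$ therefore inherit from $\Cat_{\{0,1\}}$ the smallness needed for the
small object argument. This argument gives a trivial fibration $M\to N$ such
that $\emptyset\to M$ lifts against all trivial fibrations of modules.

Let $N'\to N''$ be a trivial fibration of modules and $A\to B$ a cofibration of
$\V$. By the push-out product axiom the map of modules
\[
[B,N']\longrightarrow[A,N']\times_{[A,N'']}[B,N'']
\]
is a trivial fibration, so $\emptyset\to M$ lifts against it. By adjunction,
$A\to B$ lifts against $\Hom_Y(M,N')\to\Hom_Y(M,N'')$.
\end{proof}

\begin{prop}\label{prop.monoid}
If $\bH$ is cofibrant in $\Cat_{\{0,1\}}$, then $\bH(0,0)$ is a cofibrant
monoid.
\end{prop}
\begin{proof}
Choose a trivial fibration of monoids $\alpha_0\colon Y\to\bH(0,0)$ with $Y$
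cofibrant, and view it as a functor $u\colon Y\to\bH$. Then $Rb=\bH(0,b)$ for
$b=0,1$. Put $M_0=Y$, and let $\alpha_1\colon M_1\to R1$ be given by Lemma
\ref{lem.resol}. Both $\alpha_b$ are trivial fibrations, and both functors
$\Hom_Y(M_a,-)$ preserve trivial fibrations.

Let $G$ be the full subcategory of $\Gl(u)$ on the two objects
$(M_a,a,\alpha_a)$, which we rename $0$ and $1$. By (\ref{eq.glue}), the map
$\pi\colon G(a,b)\to\bH(a,b)$ is a pullback of the trivial fibration
\[
\Hom_Y(M_a,M_b)\longrightarrow\Hom_Y(M_a,Rb).
\]
So $G\to\bH$ is a trivial fibration in $\Cat_{\{0,1\}}$, and it has a section.
Since $\iota$ is fully faithful, $G(0,0)\cong Y$. Thus the monoid $\bH(0,0)$ is
a retract of $Y$.
\end{proof}

\section{The model structure}

\subsection{Weak equivalences and fibrations}

The following two definitions are taken from \cite{BM13} and \cite{Cav14}. Let
$\bI$ be the inverse image of $\one$ on $\{0,1\}$; all its hom-objects are
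$\Un$.

\begin{defi}
An \emph{interval} is a cofibrant object of $\Cat_{\{0,1\}}$ which is weakly
equivalent to $\bI$. A set $\mathfrak{G}$ of intervals is \emph{generating} if
every interval is a retract in $\Cat_{\{0,1\}}$ of the target of a trivial
cofibration $\bG\to Z$ with $\bG\in\mathfrak{G}$.
\end{defi}

An \emph{interval in $P$ from $c$ to $d$} is a morphism $\bH\to P$, with $\bH$
an interval, which sends $0$ to $c$ and $1$ to $d$. If one exists we write
$c\sim d$ and call the colours \emph{equivalent}. Morphisms preserve this
relation. It is symmetric, since the objects of an interval can be exchanged.
It is reflexive, since a cofibrant replacement of $\bI$ maps to $\one$.

\begin{defi}\label{def.classes}
A morphism $f\colon P\to Q$ of $\Oper$ is:
\begin{itemize}
\item \emph{path-lifting} if it has the right lifting property with respect to
$\one\to\bH$, for every interval $\bH$ and either of its objects (by symmetry
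it suffices to take $0$);
\item \emph{essentially surjective} if every colour of $Q$ is equivalent to one
of the form $fc$;
\item a \emph{fibration} if it is a local fibration and is path-lifting;
\item a \emph{weak equivalence} if it is a local weak equivalence and is
essentially surjective.
\end{itemize}
A \emph{trivial fibration} is a fibration which is a weak equivalence. The
\emph{cofibrations} are the morphisms with the left lifting property with
respect to trivial fibrations.
\end{defi}

\begin{lemma}\label{lem.trivfib}
The trivial fibrations are exactly the local trivial fibrations which are onto
on colours.
\end{lemma}
\begin{proof}
Let $f\colon P\to Q$ be a local trivial fibration. If $f$ is a trivial
fibration, every colour $d$ of $Q$ is the end of an interval starting at some
$fc$, and the end of a lift lies over $d$. Conversely, suppose that $f$ is onto
on colours. It is then essentially surjective. To lift an interval from $fc$ to
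$d$, choose a colour over $d$ and apply Lemma \ref{lem.lift}(a) to the
cofibration from the initial object of $\Cat_{\{0,1\}}$ to the interval.
\end{proof}

To \emph{attach} a family of intervals $\bH_t$ to $P$ at colours $c_t$ is to
form the push-out $P\to Q$ of $\coprod_t\one\to\coprod_t\bH_t$, identifying the
object $0$ of $\bH_t$ with $c_t$. This adds one colour for each $t$, and that
colour is equivalent to $c_t$.

\begin{prop}\label{prop.attach}
A morphism $P\to Q$ obtained by attaching a family of intervals is a weak
equivalence.
\end{prop}
\begin{proof}
It is essentially surjective by construction. The unit $\Un\to\bH_t(0,0)$ is a
weak equivalence, because this holds for $\bI$ and is invariant under weak
equivalences of $\Cat_{\{0,1\}}$. By Proposition \ref{prop.monoid},
$\one\to\bH_t(0,0)$ is therefore a trivial cofibration of monoids. Write
$P\to Q$ as the composite $P\to P'\to Q$ of the push-outs along
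\[
\coprod_t\one\longrightarrow\coprod_t\bH_t(0,0)\longrightarrow\coprod_t\bH_t.
\]
The morphism $P\to P'$ leaves the colours unchanged, and it lifts against local
fibrations by Lemma \ref{lem.lift}(a). So it is a trivial cofibration in its
fiber. The morphism $P'\to Q$ is fully faithful by Corollary \ref{cor.push}.
\end{proof}

\subsection{Equivalence of colours}

\begin{lemma}\label{lem.inv}
Let $f\colon P\to Q$ be a morphism. Let $s$ and $s'$ be signatures of $P$ of the
same length whose corresponding entries are equivalent. Then $f_s$ is a weak
equivalence if and only if $f_{s'}$ is.
\end{lemma}
\begin{proof}
The localization $\gamma\colon\V\to\Ho(\V)$ is lax symmetric monoidal for the
derived tensor product \cite[Section 4.3]{Hov99}, so it takes operads in $\V$
to operads in $\Ho(\V)$. For an interval $\bH$ we have
$\gamma\bH\cong\gamma\bI$, hence $0\cong 1$ in $\gamma\bH$. Equivalent colours
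of $P$ are thus isomorphic in $\gamma P$. Composing with these isomorphisms,
and with their images in $\gamma Q$, identifies the arrows $\gamma(f_s)$ and
$\gamma(f_{s'})$. Finally, a map is a weak equivalence exactly when $\gamma$
inverts it.
\end{proof}

Fix a trivial cofibration of monoids $\one\to W$ with $W$ fibrant. The inverse
image of $W$ on $\{0,1\}$ is a fibrant replacement of $\bI$. Hence a cofibrant
object of $\Cat_{\{0,1\}}$ is an interval if and only if it admits a local weak
equivalence to $W$.

\begin{lemma}\label{lem.amalg}
Let $\bL$ be the $\V$-category on $\{0,1,2\}$ obtained from an interval $\bH$
by attaching an interval $\bK$ from $1$ to $2$.
\begin{enumerate}[(a)]
\item There is an interval $\bM\to\bL$ from $0$ to $2$. Consequently $\sim$ is
transitive in every operad.
\item Let $\bL'$ be obtained from $\bH$ by attaching $\bM$ from $0$ to $2$. The
induced functor $e\colon\bL'\to\bL$ is a weak equivalence between cofibrant
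objects of $\Cat_{\{0,1,2\}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Local weak equivalences $\bH\to W$ and $\bK\to W$ together define
$w\colon\bL\to W$. By Proposition \ref{prop.attach}, $\bH\to\bL$ is a local
weak equivalence, so $w$ is a weak equivalence in the signature $(0;0)$. As
$0\sim 1\sim 2$, repeated use of Lemma \ref{lem.inv} shows that $w$ is a local
weak equivalence. Take for $\bM$ a cofibrant replacement of the full
subcategory of $\bL$ on $0$ and $2$.

(b) Likewise $\bH\to\bL'$ is a local weak equivalence, so $e$ is a weak
equivalence in the signature $(0;0)$. Since $1\sim 0\sim 2$ in $\bL'$, it is
one in every signature. Both $\bL$ and $\bL'$ are cofibrant, because a lift
through a trivial fibration of the fiber can be chosen separately on their two
intervals.
\end{proof}

\begin{lemma}\label{lem.reflect}
Suppose that $\V$ is right proper and that $f\colon P\to Q$ is a local weak
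equivalence. If $fc\sim fd$, then $c\sim d$.
\end{lemma}
\begin{proof}
Take inverse images along $0\mapsto c$, $1\mapsto d$ and pass to unary parts.
We get a weak equivalence $P'\to Q'$ in $\Cat_{\{0,1\}}$, and a morphism
$\bH\to Q'$ from an interval. Factor the latter as a weak equivalence
$\bH\to Z$ followed by a fibration. Pullbacks in the fiber are computed
componentwise, so $Z\times_{Q'}P'\to Z$ is a weak equivalence by right
properness. A cofibrant replacement of $Z\times_{Q'}P'$ is then an interval in
$P$ from $c$ to $d$.
\end{proof}

\begin{prop}\label{prop.23}
If $\V$ is right proper, the weak equivalences of $\Oper$ have the 2-out-of-3
property and are closed under retracts.
\end{prop}
\begin{proof}
Consider $f\colon P\to Q$ and $g\colon Q\to S$.
\begin{itemize}
\item Let $f$ and $g$ be weak equivalences. Then $gf$ is a local weak
equivalence, and it is essentially surjective because $\sim$ is transitive.
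\item Let $f$ and $gf$ be weak equivalences. Then $g$ is essentially
surjective, and it is a weak equivalence in the signatures of the form $fs$.
Every signature of $Q$ is entrywise equivalent to one of these, so Lemma
\ref{lem.inv} applies.
\item Let $g$ and $gf$ be weak equivalences. Then $f$ is a local weak
equivalence. For a colour $d$ of $Q$ there is $c$ with $gfc\sim gd$, and Lemma
\ref{lem.reflect} gives $fc\sim d$.
\end{itemize}
Local weak equivalences are closed under retracts. So are essentially
surjective morphisms, since a retraction preserves $\sim$.
\end{proof}

\subsection{Generating (trivial) cofibrations}

Let $\mathfrak{G}$ be a generating set of intervals. With $n$ ranging over the
numbers of inputs allowed for our kind of operad, put
\begin{align*}
\cI&=\{C_n(i)\mid i\in I\}\cup\{\emptyset\to\one\},\\
\cJ&=\{C_n(j)\mid j\in J\}\cup
\{\one\xrightarrow{\,0\,}\bG\mid\bG\in\mathfrak{G}\}.
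\end{align*}
By Lemma \ref{lem.trivfib}, the $\cI$-injective morphisms are the trivial
fibrations.

We say that $p\colon X\to Y$ \emph{lifts intervals at} a colour $x$ if every
interval $\bH\to Y$ starting at $px$ has a lift $\bH\to X$ starting at $x$. If
$p$ is a local fibration, Lemma \ref{lem.lift}(b) shows that it suffices to
check this for $\bH\in\mathfrak{G}$. In particular the $\cJ$-injective
morphisms are the fibrations.

\begin{lemma}\label{lem.path}
If a local fibration $p\colon X\to Y$ lifts intervals at $x$, and $x\sim x'$,
then $p$ lifts intervals at $x'$.
\end{lemma}
\begin{proof}
Let $h\colon\bH\to X$ be an interval from $x$ to $x'$, and let
$k\colon\bK\to Y$ be an interval starting at $px'$. In the notation of Lemma
\ref{lem.amalg}, $ph$ and $k$ define $b\colon\bL\to Y$. The composite
$\bM\to\bL\to Y$ starts at $px$, so it has a lift starting at $x$. Together
with $h$, this gives a lift of $be\colon\bL'\to Y$ sending $1$ to $x'$. By
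Lemmas \ref{lem.amalg}(b) and \ref{lem.lift}(b), $b$ also has a lift sending
$1$ to $x'$. Its restriction to $\bK$ is the required lift of $k$.
\end{proof}

\begin{prop}\label{prop.fact}
Every morphism $f\colon P\to Q$ factors
\begin{enumerate}[(a)]
\item as a relative $\cI$-cell complex followed by a trivial fibration;
\item as a relative $\cJ$-cell complex which is a weak equivalence, followed by
a fibration.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $P'$ be the coproduct of $P$ with one copy of $\one$ for each colour of
$Q$, and let $f'\colon P'\to Q$ be the evident extension of $f$. In the fiber
of $P'$, the small object argument factors $P'\to f'^*Q$ as a transfinite
composite $P'\to X$ of attachments of cells from $I$, followed by a trivial
fibration. Then $X\to Q$ is a local trivial fibration which is onto on colours,
and Lemma \ref{lem.trivfib} applies.

(b) Consider the set of triples $(\bG,c,h)$, where $\bG\in\mathfrak{G}$, $c$ is
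a colour of $P$, and $h\colon\bG\to Q$ starts at $fc$. For each triple attach
$\bG$ to $P$ at $c$, and call the result $P'$. The morphisms $h$ extend $f$ to
$f'\colon P'\to Q$. In the fiber of $P'$, factor $P'\to f'^*Q$ as a transfinite
composite $P'\to X$ of attachments of cells from $J$, followed by a fibration.

The morphism $P\to X$ is a relative $\cJ$-cell complex. It is a weak
equivalence, since $P\to P'$ is one by Proposition \ref{prop.attach} and
$P'\to X$ is a weak equivalence in a fiber. The morphism $p\colon X\to Q$ is a
local fibration. At the colours of $P$ it lifts the intervals of $\mathfrak{G}$
by construction, hence all intervals. Every colour of $X$ is equivalent to a
colour of $P$, so $p$ is path-lifting by Lemma \ref{lem.path}.
\end{proof}

\subsection{Model structure}

We can now state and prove Caviglia's theorem. Recall that $\Oper$ stands for
symmetric, non-symmetric or reduced operads, or for $\V$-categories.

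\begin{thm}\label{thm.main}
Let $\V$ be a right proper, cofibrantly generated monoidal model category with
cofibrant unit and a generating set of intervals. Suppose that $\V$ admits
transfer. Then the classes of Definition \ref{def.classes} form a model
structure on $\Oper$, whose fibrant objects are the locally fibrant operads. It
is generated by $\cI$ and $\cJ$: the cofibrations and the trivial cofibrations
are the retracts of the relative $\cI$-cell and $\cJ$-cell complexes
respectively.

Moreover, the domains of $\cI$ and $\cJ$ are small relative to the cofibrations
in each of the following cases:
\begin{enumerate}
\item\label{case1} the domains of $I$ and $J$ are small in $\V$;
\item\label{case2} $\V$ is $K$-compactly generated and admits $K$-transfer;
\item\label{case3} the operads are non-symmetric or reduced, and $\V$ is
compactly generated and satisfies the monoid axiom.
\end{enumerate}
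\end{thm}
\begin{proof}
The category $\Oper$ is bicomplete. Proposition \ref{prop.23} gives the axioms
on weak equivalences. Fibrations and cofibrations are characterized by lifting
properties, so they are closed under retracts. Cofibrations lift against
trivial fibrations by definition.

Relative $\cI$-cell complexes are cofibrations. Relative $\cJ$-cell complexes
lift against all fibrations, so they are cofibrations too. Proposition
\ref{prop.fact} therefore provides both factorizations.

Let $f$ be a cofibration and a weak equivalence, and write $f=pj$ as in
Proposition \ref{prop.fact}(b). By 2-out-of-3, $p$ is a trivial fibration.
Hence $f$ lifts against $p$ and is a retract of $j$. It follows that $f$ lifts
against all fibrations, which completes the axioms. Conversely, a relative
$\cJ$-cell complex lifts against the fibration in its own factorization (b), so
it is a retract of a weak equivalence. The same retract argument, applied to
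the factorization (a), identifies the cofibrations.

Let $P$ be locally fibrant. By Lemma \ref{lem.lift}(a), any colour $\one\to P$
extends to $W$, and every interval maps to $W$. So the morphism from $P$ to the
terminal operad is path-lifting, and $P$ is fibrant. The converse holds by
definition.

It remains to prove smallness. Let $K$ be the class of all maps in case
(\ref{case1}) and the class $K^\otimes$ in case (\ref{case3}). Then in all
three cases the domains of $I$ and $J$ are small relative to $K$, and attaching
a cell from $I$ is locally in $K$; in case (\ref{case3}) this is (B2). The
morphism $P\to P'\to X$ in the proof of Proposition \ref{prop.fact}(a) is a
fully faithful morphism followed by a transfinite composite of such
attachments. So it is locally in $K$, and by retracts so is every cofibration.
A morphism out of $C_n(A)$ consists of finitely many colours and a map out of
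$A$, and colimits of chains are computed on colours and components. Hence
$C_n(A)$ is small relative to the cofibrations whenever $A$ is small relative
to $K$. The operads $\emptyset$ and $\one$ are clearly small.
\end{proof}

In cases (\ref{case1})--(\ref{case3}) the model structure is thus cofibrantly
generated in the sense of \cite[Definition 2.1.17]{Hov99}, and the small object
argument supplies functorial factorizations. In cases (\ref{case2}) and
(\ref{case3}) transfer is automatic by (B1) and (B2), and we recover the second
and third parts of \cite[Theorem 4.22]{Cav14}. The first part of that theorem
assumes transfer and the closure of weak equivalences under transfinite
composition. We have obtained its model structure and its generating sets from
transfer alone.

\subsection{Remark on smallness}

Condition (\ref{case1}) is not among the hypotheses printed in the first part
of \cite[Theorem 4.22]{Cav14}, but the proof given there uses it, through
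\cite[Lemma 4.21(1)]{Cav14}. The example below, which plays no role in our
proof, shows that the printed hypotheses do not by themselves yield generators
with small domains.

\begin{exm}
Let $\V$ consist of the sets of ordinals and their complements in $\Ord$,
ordered by inclusion. Let $X\otimes Y$ be the union of $X$, if $0\in Y$, with
$Y$, if $0\in X$. This is a bicomplete closed symmetric monoidal category with
unit $\{0\}$. Put $A=\Ord\setminus\{0,1\}$ and $A'=A\cup\{1\}$. Declare all
maps to be weak equivalences, and take $I=J=\{\emptyset\to\{0\},\,A\to A'\}$.
Each of these two cells can be attached non-trivially at most once to an object
of $\V$, or in a given signature of an operad. So $\V$ is a cofibrantly
generated monoidal model category which admits transfer and has finitely many
intervals. All the printed hypotheses hold.

Suppose that the cofibrations of symmetric operads are generated by a set
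$\cI'$ whose domains are small relative to $\cI'$-cell complexes, and hence to
all cofibrations \cite[Proposition 2.1.16]{Hov99}. Let $S\to T$ be in $\cI'$.

We claim that the components of $S$ are sets. Otherwise one of them contains
$D=[\beta,\beta+\kappa)$ for some $\beta>0$ and every regular cardinal
$\kappa$. Let $P$ have the colours $*$ and $\xi\in D$, with
\[
P(*,\dots,*;*)=\Ord\setminus D,\qquad P(*,\dots,*;\xi)=\{\xi\},\qquad
P(\xi;\xi)=\{0\},
\]
and all other components empty. Attaching the cell $\emptyset\to\{0\}$ in the
signature $(\xi;*)$ adds exactly $\xi$ to each $P(*,\dots,*;*)$. Doing this for
the elements of $D$ in turn gives a $\kappa$-chain of cofibrations. Its colimit
receives a morphism from $S$ sending all colours to $*$, and this morphism
factors through no stage. For large $\kappa$ this contradicts smallness.

Now factor $S\to T$ as in Proposition \ref{prop.fact}(a). All components stay
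inside the set $\{0\}\cup\bigcup_sS(s)$, so no cell $A\to A'$ is ever attached.
Thus $S\to T$ is a retract of a complex built from $\emptyset\to\one$ and the
morphisms $C_n(\emptyset\to\{0\})$. The morphism $C_1(A)\to C_1(A')$ has the
right lifting property with respect to these, hence with respect to $\cI'$. But
it is not a trivial fibration, a contradiction.
\end{exm}

\end{document}
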